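\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Binary actions in characteristic 2]{Binary actions of simple groups of Lie type of characteristic 2: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a simple group of Lie type of characteristic $2$. A theorem of Gill, Guillot and Liebeck restricts the point stabilizers of even order in the binary actions of $G$. We give a short proof of this theorem which uses no computer calculations and determines no component groups. The main step is to show, using subgroups of order $8$, that some root involution fixes as many points as any other involution. We also show that the action of $\Sp_{2n}(2)$ on the cosets of $\Sp_2(2)$ is binary, so that a conjectured strengthening of the theorem is false.
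\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ acts on a finite set $\Omega$. Two tuples $I,J\in\Omega^n$ are \emph{$2$-related} if, for all $i$ and $j$, some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if $2$-related tuples, of any length, always lie in the same $G$-orbit. The notion comes from the model theory of homogeneous structures \cite{cherlin}.

The primitive binary groups are classified in \cite{gls}. For simple groups, the binary actions have been studied in the alternating case \cite{ggAlt}, in the sporadic case \cite{cdp,dg}, and when there is only one class of involutions \cite{ggOne}. The purpose of this paper is to give a new proof of the following theorem of Gill, Guillot and Liebeck \cite[Theorem~1]{ggl}.

\begin{theorem}\label{t: main}
Let $q$ be a power of $2$, let $G$ be a simple group of Lie type over $\F_q$, and let $H$ be a point stabilizer in a binary action of $G$. If $H\ne G$ and $|H|$ is even, then we are in one of three cases:
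\begin{itemize}
\item[{\rm (i)}] $G={}^2\!B_2(q)$ with $q\ge 8$, and $H$ is the centre of a Sylow $2$-subgroup;
\item[{\rm (ii)}] $G=\Sp_{2n}(q)$ or $\PSU_n(q)$ with $n\ge 2$, and $H$ contains the centre of a long root subgroup;
\item[{\rm (iii)}] $G=\Sp_4(q)$ with $q\ge 4$, and $H$ contains a short root subgroup.
\end{itemize}
\end{theorem}

The action need not be transitive. Throughout, $\Sp_4(2)'$, $G_2(2)'$ and ${}^2\!F_4(2)'$ count as simple groups of Lie type. The group $\SL_2(q)$ appears in (ii) as $\PSU_2(q)$.

The proof in \cite{ggl} first determines the \emph{component group} of every involution of $G$. This is done by induction on the rank, with generation arguments for each family, and it rests on computer calculations in eighteen groups over $\F_2$. We neither use nor reprove that classification. In its place we use a single closure property.

Call a union $\DD$ of conjugacy classes of involutions in a group \emph{closed} if, for all pairwise commuting involutions $a,b,z$,
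\begin{equation}\label{e: closed}
a,\ b,\ ab,\ az,\ bz\in\DD\quad\Longrightarrow\quad z\in\DD .
\end{equation}
In a binary action, the involutions with the most fixed points form a closed set (Lemma~\ref{l: four}).

A \emph{long root involution} is an involution in the centre of a long root subgroup. In ${}^2\!B_2(q)$, ${}^2\!F_4(q)'$, $\Sp_4(2)'$ and $G_2(2)'$ we take this to mean an involution in the centre of a Sylow $2$-subgroup. A \emph{root involution} is a long root involution or, when $G$ is $\Sp_{2n}(q)$ or $F_4(q)$, a short root element.

\begin{theorem}\label{t: closed}
In a simple group of Lie type of characteristic $2$, every non-empty closed set contains a root involution.
\end{theorem}

Theorem~\ref{t: closed} asks for just one element, which may be found inside any convenient subgroup, and this is why its proof is short. One calculation with trace forms (Lemma~\ref{l: trace}) does most of the work, for all ranks and all fields at once. A generation argument is then needed only for root involutions, where it can be read from the extended Dynkin diagram.

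Apart from standard structural facts about the groups of Lie type, we quote only the list of their involution classes \cite{as,ls,shinoda}, which is also needed in \cite{ggl}. Everything that we need about binary actions is proved here, but several of the ideas are borrowed. The lemmas of \S\ref{s: binary} are versions of results in \cite{ggAlt} and \cite[\S2]{ggl}. The idea of passing from one class of maximal fixity to another underlies the terminal component groups of \cite{ggl}, where subsystem subgroups are also used for the exceptional groups. Lemma~\ref{l: generate} is a variant of \cite[Lemma~4.1]{ggl}; see also \cite[\S2]{cdp}. The result for Suzuki groups is due to Gill and Guillot \cite{ggOne}, and our proof adapts theirs, using the argument on Frobenius groups from \cite[Lemma~1.8.1]{gls}.

\subsection*{Structure of the paper}

Closed sets are related to binary actions in \S\ref{s: binary}. Theorem~\ref{t: closed} is proved in \S\ref{s: closed}, and Theorem~\ref{t: main} is deduced in \S\ref{s: main}. In \S\ref{s: example}, which is independent of the rest, we show that ``contains'' cannot be changed to ``is'' in Theorem~\ref{t: main}(ii), contrary to a conjecture in \cite{ggl}.

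\section{Binary actions and closed sets}\label{s: binary}

In this section $G$ is any finite group with a binary action on $\Omega$, and $\Fix(g)$ is the set of points fixed by $g\in G$.

\begin{lem}\label{l: patch}
For all $x,y\in G$ there is an element $h\in G$ which fixes $\Fix(x)\cup\Fix(y)$ pointwise and agrees with $x$ on $\Fix(xy^{-1})$.
\end{lem}

\begin{proof}
Let $A$, $B$, $C$ be tuples listing $\Fix(x)$, $\Fix(y)$, $\Fix(xy^{-1})$, so that $C^x=C^y$. The tuples $(A,B,C)$ and $(A,B,C^x)$ are $2$-related: use $1$ for two entries of $(A,B)$, use $x$ for two entries of $(A,C)$, and use $y$ for two entries of $(B,C)$. So some $h\in G$ maps the first tuple to the second.
\end{proof}

\begin{lem}\label{l: four}
Let $\DD$ be the set of involutions $t\in G$ for which $|\Fix(t)|$ is largest.
\begin{itemize}
\item[{\rm (i)}] If $a,b,ab\in\DD$, then $\Fix(a)=\Fix(b)=\Fix(ab)$.
\item[{\rm (ii)}] The set $\DD$ is closed.
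\end{itemize}
\end{lem}

\begin{proof}
(i) The three sets have the same size, and each contains the intersection of the other two. So it is enough to show that one of them contains another. Since $a$ commutes with $ab$, it preserves $\Fix(ab)$. If it acts trivially there, then $\Fix(ab)\subseteq\Fix(a)$. If not, the element $h$ given by Lemma~\ref{l: patch} for $(x,y)=(a,b)$ has even order. Some power of $h$ is then an involution fixing $\Fix(a)\cup\Fix(b)$ pointwise, and maximality gives $\Fix(b)\subseteq\Fix(a)$.

(ii) Assume the left side of \eqref{e: closed}. Since $(az)(bz)=ab$, two applications of (i) give $\Fix(a)=\Fix(ab)=\Fix(az)$. Hence $z=a(az)$ fixes every point of $\Fix(a)$, and so $z\in\DD$.
\end{proof}

\section{Proof of Theorem \ref{t: closed}}\label{s: closed}

From now on $q$ is a power of $2$. A closed set meets each subgroup in a closed subset of that subgroup. Also, factoring out a central subgroup of odd order gives a bijection on involutions that preserves closed sets, so we may ignore centres. We use these two remarks without comment. We also record a special case of \eqref{e: closed}:
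\begin{itemize}
\item[$(*)$] \emph{if a closed set contains six of the involutions of an elementary abelian group of order $8$, then it contains the seventh.}
\end{itemize}

\subsection{Symmetric matrices}

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be a hyperbolic basis of a symplectic space over $\F_q$. For a symmetric $n\times n$ matrix $B$, define $u(B)\in\Sp_{2n}(q)$ by
\[
e_i\mapsto e_i,\qquad f_i\mapsto f_i+\sum_j B_{ij}e_j .
\]
Then $u(B)u(B')=u(B+B')$, congruent matrices give conjugate elements, and the number of Jordan blocks of size $2$ in $u(B)$ is the rank of $B$. Recall from \cite{albert} that if $B$ is not alternating, then it is congruent to $I_k\oplus 0$, where $k$ is its rank. If $B$ is alternating, then it is congruent to a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and a zero matrix.

\begin{lem}\label{l: trace}
Let $k\ge 2$ and $(k,q)\ne(2,2)$. A closed subset of $\Sp_{2k}(q)$ that contains $u(I_k)$ also contains a transvection.
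\end{lem}

\begin{proof}
Identify symmetric $k\times k$ matrices with symmetric $\F_q$-bilinear forms on the field $\F_{q^k}$, and let $\Tr$ be the trace from this field to $\F_q$. For $\lambda\in\F_{q^k}^\times$, put
\[
B_\lambda(x,y)=\Tr(\lambda xy),\qquad R(x,y)=\Tr(x)\Tr(y).
\]
The form $R$ has rank $1$. The form $B_\lambda$ is non-degenerate, and it is not alternating because every element of $\F_{q^k}$ is a square.

Now $(B_\lambda+R)(x,x)=\Tr((\lambda+1)x^2)$, so $B_\lambda+R$ is alternating only if $\lambda=1$. Its radical consists of the solutions of $x=\lambda^{-1}\Tr(x)$, so it is degenerate only if $\Tr(\lambda^{-1})=1$. There are $q^k-q^{k-1}\ge 4$ elements whose trace is not $1$. Hence we can choose distinct $\lambda,\mu\notin\{0,1\}$ with $\Tr(\lambda^{-1})\ne1$ and $\Tr(\mu^{-1})\ne 1$. The five forms
\[
B_\lambda,\quad B_\mu,\quad B_\lambda+B_\mu=B_{\lambda+\mu},\quad B_\lambda+R,\quad B_\mu+R
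\]
are then all congruent to $I_k$. By \eqref{e: closed}, the closed set contains the transvection $u(R)$.
\end{proof}

\subsection{Linear and unitary groups}

Here the root involutions are the transvections.

\begin{lem}\label{l: linear}
Every non-empty closed subset $\DD$ of $\SL_n(q)$ or $\SU_n(q)$ contains a transvection.
\end{lem}

\begin{proof}
In these groups, involutions with the same Jordan form are conjugate \cite[\S\S4, 6]{as}. So, for some $k\ge1$, the set $\DD$ contains the element $u(I_k)$ of a natural subgroup $\Sp_{2k}(q)$. This is a transvection if $k=1$, so by Lemma~\ref{l: trace} we may assume that $k=q=2$.

Identify $\Sp_4(2)$ with $S_6$ so that the transvections are the transpositions. The elementary abelian group $\la (1\,2),\,(3\,4)(5\,6),\,(3\,5)(4\,6)\ra$ contains exactly one transvection. Its other six involutions have two Jordan blocks of size $2$, and so lie in $\DD$. Now apply $(*)$.
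\end{proof}

\subsection{Symplectic and orthogonal groups}

Let $V$ be the natural module. We shall apply Lemma~\ref{l: linear} to two kinds of subgroup. The first is $\SL_{m}(q)$, acting on a dual pair of totally singular $m$-spaces. The second is $\Omega_6^+(q)\cong\SL_4(q)$, acting on a non-degenerate $6$-space. In both cases the transvections of the linear group are short root elements of $\Sp(V)$, or long root elements of $\Omega(V)$.

\begin{lem}\label{l: symplectic}
Let $G=\Sp_{2n}(q)$, where $n\ge2$ and $(n,q)\ne(2,2)$. Every non-empty closed subset $\DD$ of $G$ contains a long or short root element.
\end{lem}

\begin{proof}
Let $t\in\DD$. As $(t-1)^2=0$, we have $[V,t]\le C_V(t)=[V,t]^\perp$. Choose a hyperbolic basis with $[V,t]\le\la e_1,\dots,e_n\ra$. Then $t$ fixes each $e_i$, so $t=u(B)$ for some $B$, which we may take to be in one of the normal forms above.

If $B$ is alternating of rank $2k$, then $t$ lies in the subgroup $\SL_{2k}(q)$ acting on
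\begin{equation}\label{e: pair}
\la f_{2i-1},e_{2i}: i\le k\ra\quad\hbox{and}\quad\la e_{2i-1},f_{2i}: i\le k\ra,
\end{equation}
and Lemma~\ref{l: linear} applies.

So let $B=I_k\oplus 0$. If $k=1$, then $t$ is a long root element, and if $k\ge2$, then Lemma~\ref{l: trace} applies unless $k=q=2$. In that case $n\ge3$. Take the quadratic form $Q$ on $\la e_i,f_i: i\le3\ra$ that polarizes to the symplectic form and has $Q(e_i)=1$ and $Q(f_i)=0$. Then $t$ is the product of the reflections in $e_1$ and $e_2$. So $t\in\Omega_6^+(2)$, and Lemma~\ref{l: linear} applies again.
\end{proof}

\begin{lem}\label{l: orthogonal}
Let $G=\Omega^\pm_{2n}(q)$, where $n\ge4$. Every non-empty closed subset $\DD$ of $G$ contains a long root element.
\end{lem}

\begin{proof}
Let $t\in\DD$ and let $Q$ be the quadratic form. Suppose first that $C_V(t)$ is totally singular. As $\dim C_V(t)\ge n$, there is a hyperbolic basis of singular vectors with $C_V(t)=\la e_1,\dots,e_n\ra$. Then $t=u(B)$ with $B_{ii}=Q(f_it)=0$, so $B$ is alternating. After a change of basis, $t$ lies in a subgroup $\SL_{2k}(q)$ acting on the pair \eqref{e: pair}, and Lemma~\ref{l: linear} applies.

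Otherwise $t$ lies in the stabilizer $\Omega_{2n-1}(q)\cong\Sp_{2n-2}(q)$ of a non-singular vector. By Lemma~\ref{l: symplectic}, $\DD$ contains a long or short root element of this subgroup. Such an element lies in a natural subgroup $\Omega_5(q)$, and hence in a natural subgroup $\Omega_6^+(q)$ of $G$. Now apply Lemma~\ref{l: linear}.
\end{proof}

\subsection{Exceptional groups of Lie type}

The groups ${}^2\!B_2(q)$, $\Sp_4(2)'$ and $G_2(2)'$ have only one class of involutions, so for them there is nothing to prove. The next lemma therefore completes the proof of Theorem~\ref{t: closed}.

\begin{lem}\label{l: exceptional}
Let $G$ be any other simple group of exceptional Lie type over $\F_q$. Every non-empty closed subset $\DD$ of $G$ contains a root involution.
\end{lem}

\begin{proof}
\noindent{\bf Cases $G=F_4(q)$, $E_6(q)$, ${}^2\!E_6(q)$, $E_7(q)$, $E_8(q)$.} By \cite{as} and \cite[Chapter~22]{ls}, the involution classes of $G$ are as follows, with one class for each label.
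\[
\begin{array}{|c|l|c|}
\hline
G&\hbox{involution classes}&L\\
\hline
&&\\[-1em]
F_4(q)&A_1,\ \tilde A_1,\ (\tilde A_1)_2,\ A_1\tilde A_1&C_3(q)\\
E_6(q),\ {}^2\!E_6(q)&A_1,\ A_1^2,\ A_1^3&A_5(q),\ {}^2\!A_5(q)\\
E_7(q)&A_1,\ A_1^2,\ (A_1^3)^{(1)},\ (A_1^3)^{(2)},\ A_1^4&D_6(q)\\
E_8(q)&A_1,\ A_1^2,\ A_1^3,\ A_1^4&A_7(q)\\
\hline
\end{array}
\]
Every class meets the derived Levi subgroup $L$ in the last column. Indeed, $(\tilde A_1)_2$ meets $C_2(q)<C_3(q)$, and each other class contains a product of root elements for pairwise non-adjacent nodes of the diagram of $L$. So $\DD$ contains a root involution of $L$, by Lemmas~\ref{l: linear}--\ref{l: orthogonal}, and this is a root involution of $G$.

\vspace{2mm}
\noindent{\bf Cases $G=G_2(q)$ $(q\ge4)$, ${}^3\!D_4(q)$.} There are two classes of involutions, the long and the short root elements \cite[\S18]{as}. We may assume that $\DD$ contains the latter. Let $\alpha,\beta$ be short roots at an angle of $60^\circ$, so that $\gamma=\alpha+\beta$ is long. The root subgroups $U_\alpha$ and $U_\gamma$ commute. With a suitable parametrization, the commutator $[u_\alpha(c),u_\beta(d)]$ is $u_\gamma(cd)$ in $G_2(q)$, and is $u_\gamma(\Tr_{\F_{q^3}/\F_q}(cd))$ in ${}^3\!D_4(q)$; see \cite[\S2.4]{gls3}. Hence every element of $U_\alpha U_\gamma\setminus U_\gamma$ is $U_\beta$-conjugate to an element of $U_\alpha$, and so lies in $\DD$. As $|U_\alpha|\ge4$, it follows from $(*)$ that $\DD$ meets $U_\gamma$.

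\vspace{2mm}
\noindent{\bf Case $G={}^2\!F_4(q)'$.} There are two classes of involutions. Both meet ${}^2\!F_4(2)'$, whose root involutions are root involutions of $G$ \cite{shinoda,atlas}. So we may assume that $q=2$. Let $z$ be a root involution and let $P=O_2(C_G(z))$. We use two known facts. First, $Z(P)=\la z\ra$, and the second centre $E=Z_2(P)$ is elementary abelian of order $32$ \cite{parrott}. Second, $z^G$ is the point set of the generalized octagon of order $(2,4)$, on which $C_G(z)$ has orbits of lengths $1$, $10$, $80$, $640$ and $1024$ (see \cite{atlas}).

Thus $E$ contains at most $11$ conjugates of $z$. If $z\notin\DD$, then $\DD$ is the other class, and $|\DD\cap E|\ge20$. Each $e\in E\setminus\la z\ra$ is $P$-conjugate to $ez$, so $\DD\cap E$ is the full preimage of a subset $\Sigma$ of $E/\la z\ra$ with $|\Sigma|\ge10$. As $|E/\la z\ra|=16$, the sets $\Sigma$ and $\sigma\Sigma$ meet for any $\sigma\in\Sigma$. This gives $a,b\in E$ with $a,b,ab,az,bz\in\DD$. So $z\in\DD$, a contradiction.
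\end{proof}

\section{Proof of Theorem \ref{t: main}}\label{s: main}

Let $G$ be a simple group of Lie type over $\F_q$. Call an elementary abelian $2$-subgroup \emph{pure} if all of its involutions are conjugate in $G$. Subgroups of order $2$ are pure.

\begin{lem}\label{l: generate}
Let $z$ be a root involution of $G$. Then $G$ is generated by the normalizers of the pure subgroups that contain $z$, except possibly when
\begin{itemize}
\item[{\rm (a)}] $z$ is long and $G=\Sp_{2n}(q)$, $\PSU_n(q)$ or ${}^2\!B_2(q)$; or
\item[{\rm (b)}] $z$ is short and $G=\Sp_4(q)$ with $q\ge4$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $G$ is $\Sp_4(2)'$, $G_2(2)'$ or ${}^2\!F_4(q)'$, and let $S$ be a Sylow $2$-subgroup with $z\in Z(S)$. Then $S$ lies in two maximal $2$-local subgroups, the maximal parabolic subgroups intersected with $G$, and these generate $G$. Each of them normalizes a pure subgroup containing $z$. The orders of these pure subgroups are $4$ and $4$ for $\Sp_4(2)'$, $2$ and $4$ for $G_2(2)'$, and $q$ and $q^2$ for ${}^2\!F_4(q)'$; see \cite{atlas} and \cite[\S\S2.4, 3.2]{gls3}.

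Now let $G$ be any other group, and exclude (a) and (b). The graph automorphism of $F_4(q)$ and the isomorphism $C_n(q)\to B_n(q)$ take short root subgroups to long ones. So we may assume that $z\in U_\theta$, where $\theta$ is the highest root, and that the (relative) root system of $G$ has type $A_n$ $(n\ge2)$, $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_n$, $F_4$ or $G_2$.

The group $G$ is generated by the subgroups $L_\alpha=\la U_\alpha,U_{-\alpha}\ra$ for simple roots $\alpha$. If $\alpha$ is orthogonal to $\theta$, then no $i\theta\pm j\alpha$ with $i,j\ge1$ is a root, so $L_\alpha$ centralizes $z$. Otherwise the extended Dynkin diagram shows that $\alpha$ is long, and that $\alpha$ and $\theta$ generate a subsystem of type $A_2$. In the corresponding subgroup $A_2(q)$, the group $U_\theta U_{\theta-\alpha}$ is pure and is normalized by $L_\alpha$.
\end{proof}

For Suzuki groups we need one more lemma.

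\begin{lem}\label{l: suzuki}
Let $H\ne G$ be a point stabilizer in a binary action of $G={}^2\!B_2(q)$, where $q\ge8$. If $H$ contains the centre $Z$ of a Sylow $2$-subgroup $S$, then $H=Z$.
\end{lem}

\begin{proof}
We use the following facts from \cite{suzuki}. Distinct Sylow $2$-subgroups meet trivially. Each element of $S\setminus Z$ has order $4$, and generates a complement in a Frobenius subgroup ${}^2\!B_2(2)$ of order $20$. The group $B=N_G(S)$ is Frobenius with kernel $S$. Each complement $T$ in $B$ is cyclic, and $T=B\cap B^w$ for some $w$ inverting $T$. Finally, every proper subgroup of $G$ that contains $Z$ lies in $B$.

Write $K(x)$ for the pointwise stabilizer of $\Fix(x)$, and suppose that $Z<H\le B$. We claim that $G$ has a Frobenius subgroup $F$, with a complement $\la c\ra$ of order greater than $2$, such that
\begin{equation}\label{e: frob}
K(x)\cap K(y)=1\ \hbox{ for all $x,y\ne1$ lying in different complements of $F$.}
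\end{equation}

If $H$ contains an element $c$ of odd prime order, take $F=Z\la c\ra\le H$. An element $x\ne1$ of a complement of $F$ lies in a complement $T=B\cap B^w$ of $B$. Now $K(x)\le H\le B$, and $w$ normalizes $K(x)$ because it inverts $x$. So $K(x)\le T$. Elements $x,y$ as in \eqref{e: frob} do not commute, so they lie in different complements of $B$, and \eqref{e: frob} follows.

Otherwise $H\le S$. Take $c\in H\setminus Z$, and take $F$ of order $20$ containing $c$. An element $x\ne1$ of a complement of $F$ fixes a point in the orbit with stabilizer $H$. So $K(x)$ is a $2$-group, and it lies in the unique Sylow $2$-subgroup containing $x$. Elements $x,y$ as in \eqref{e: frob} do not generate a $2$-group, so \eqref{e: frob} follows again.

Now let $x=c$, and let $y$ be an $F$-conjugate of $c^{-1}$ outside $\la c\ra$. Modulo the kernel of $F$ we have $xy^{-1}\equiv c^2\not\equiv1$. So $xy^{-1}$ lies in a complement, which is not $\la c\ra$. The element $h$ of Lemma~\ref{l: patch} lies in $K(x)\cap K(y)=1$, and it agrees with $x$ on $\Fix(xy^{-1})$. Hence $x\in K(x)\cap K(xy^{-1})=1$, a contradiction.
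\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
The restriction of a binary action to an orbit is binary, so we may assume that $G$ is transitive on $\Omega$. The action is faithful, since $G$ is simple and $H\ne G$. Let $\DD$ be the set of involutions with the most fixed points. By Lemma~\ref{l: four}(ii) and Theorem~\ref{t: closed}, $\DD$ contains a root involution $z$. As $|H|$ is even, $\Fix(z)$ is a non-empty proper subset of $\Omega$.

Let $E$ be a pure subgroup containing $z$. By Lemma~\ref{l: four}(i), every involution of $E$ has fixed set $\Fix(z)$, and so $N_G(E)$ preserves $\Fix(z)$. Since $G$ is transitive, these normalizers cannot generate $G$. So we are in case (a) or (b) of Lemma~\ref{l: generate}.

In case (a), $z$ lies in the centre $Z$ of a long root subgroup, or of a Sylow $2$-subgroup if $G={}^2\!B_2(q)$. In case (b), $z$ lies in a short root subgroup $Z$. In either case $Z$ is pure, so it fixes every point of $\Fix(z)$. Thus $H$ contains a conjugate of $Z$. This gives (ii) or (iii) unless $G={}^2\!B_2(q)$, in which case Lemma~\ref{l: suzuki} gives (i).
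\end{proof}

\section{A limit to strengthening Theorem \ref{t: main}}\label{s: example}

It is conjectured in \cite[\S\S1, 6]{ggl} that in cases (ii) and (iii) of Theorem~\ref{t: main}, the stabilizer $H$ is equal to the subgroup of order $q$ named there. The next result shows that this fails for the simple groups $\Sp_{2n}(2)$.

\begin{prop}\label{p: example}
Let $G=\Sp(V)=\Sp_{2n}(2)$ with $n\ge3$, and let $H=\Sp(L)\cong S_3$, where $L$ is a non-degenerate $2$-subspace of $V$. Then the action of $G$ on the cosets of $H$ is binary.
\end{prop}

\begin{proof}
Write $V=W\perp L$. By Witt's theorem, we may identify the cosets of $H$ with the isometric embeddings $W\to V$. Let $(\varphi_1,\dots,\varphi_m)$ and $(\psi_1,\dots,\psi_m)$ be $2$-related tuples of embeddings. We may assume that $\varphi_1$ and $\psi_1$ are both the inclusion map. Then for each $i$ there is $g_i\in H$ with $\psi_i=\varphi_ig_i$, where maps act on the right.

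Let $L_i$ be the projection of $W\varphi_i$ to $L$. Since the tuples are $2$-related, we have $(w\varphi_i,w'\varphi_j)=(w\psi_i,w'\psi_j)$ for all $w,w'\in W$. The components in $W$ contribute equally to the two sides, so
\[
(v,v')=(vg_i,v'g_j)\qquad\hbox{for all } v\in L_i,\ v'\in L_j .
\]
Two non-zero vectors of $L$ are orthogonal if and only if they are equal. Hence the restrictions of the $g_i$ to the sets $L_i\setminus\{0\}$ fit together to give a well-defined injection from a subset of $L\setminus\{0\}$ into $L\setminus\{0\}$. As $H$ induces every permutation of these three vectors, some $g\in H$ agrees with $g_i$ on $L_i$ for all $i$. Then $\varphi_ig=\psi_i$ for all $i$.
\end{proof}

\end{document}
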